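# A direct formula for chains on the free loop space, and equivariant homology from cocommutative chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivera and Tolosa connect the coHochschild complex of a space X to the chains on its free loop space LX by a zig-zag of mixed complexes, natural on homology. We replace the zig-zag by one explicit quasi-isomorphism. It is natural on chains, commutes strictly with rotation and reversal of loops, and works for every space and coefficient ring. Its image has cobar length at most one. We also prove that the coalgebra of singular chains is cofree. As a consequence, the reduced rational S¹-equivariant homology of LX is the shifted homology of the *cocommutative singular chains of X*. The formula also realizes Jones's isomorphism by a single strict map.

## 1. Introduction

Throughout, R is a commutative ring, C(K) denotes the normalized R-chains of a simplicial set or space K, and Δ is the Alexander–Whitney coproduct. We put LX = Map(ℝ/ℤ, X). The cyclic homology HC(M) of a mixed complex (M,d,P) is the homology of M[u], where |u| = 2, with differential zuⁱ ↦ (dz)uⁱ + (Pz)uⁱ⁻¹ and u⁻¹ = 0.

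Let (𝓗(K),d,P) be the coHochschild mixed complex of the categorical coalgebra of chains on K, recalled in §2. It has a basis of closed necklaces c₀{c₁|…|cₚ} of simplices. We call p the *length*.

### Previous results

Goodwillie [G] and Burghelea–Fiedorowicz [BF] computed the equivariant homology of LX from chains on the based loop space. Necklace models for LX without simple connectivity were given in [RS, RZ, Ri]. The strongest equivariant statement for these models that I know is the following.

**Theorem (Rivera–Tolosa [RT, Theorem 1]).** *For every space X there is a zig-zag of quasi-isomorphisms of mixed complexes*
$$\mathcal H(\operatorname{Sing}X)\longleftarrow \operatorname{Hoch}(\mathbf\Omega\mathcal C(X))\longrightarrow C(LX),$$
*inducing a natural isomorphism on homology.*

The right-hand map involves choices of parametrizations. Later work treats constant loops [FRT], string topology operations [RTa], a bialgebra structure [S], and the associated polytopes [RT2].

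For simply connected X of finite type over a field, Jones [J] identified the equivariant cohomology of LX with the negative cyclic homology of C\*(X). Ungheretti [U1] observed that the Alexander–Whitney comparison used there is not a map of cyclic objects. He repaired the proof with a zig-zag built from the E∞-structure on cochains.

### New results

Regard an n-simplex of LX as a map x: Δⁿ × ℝ → X of period 1. Label the point (vᵢ,q) by the integer i + q(n+1), where v₀,…,vₙ are the vertices of Δⁿ and q ∈ ℤ. For i ≤ j ≤ i+n+1, let x[i,j] be the restriction of x to the affine simplex with vertices i, i+1, …, j. This notation extends to the cyclic nerve LK of any simplicial set K (§2.2), and L Sing X = Sing LX.

**Theorem A.** *For every simplicial set K, the formula*
$$\boxed{\ \Phi(x)=\sum_{0\le i\le j\le n}(-1)^{n(i+1)+j-i}\;x[i,j]\,\{x[j,i+n+1]\}\ }$$
*defines a natural morphism of mixed complexes Φ: C(LK) → 𝓗(K). It is a quasi-isomorphism whenever K is a quasi-category.*

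*In particular, for every space X it is a natural quasi-isomorphism C(LX) → 𝓗(Sing X). In this case it also commutes with reversal of loops.*

Let 𝒵(K) consist of the z ∈ 𝓗(K) such that z and dz both have length at most one. It is a natural mixed subcomplex and contains the image of Φ.

**Theorem B.** *Let K be a quasi-category, for example Sing X. As a graded coalgebra over its vertices, C(K) is cofree: it is isomorphic to the cotensor coalgebra on its primitives. The inclusion 𝒵(K) ⊂ 𝓗(K) is a quasi-isomorphism.*

Thus, over any ring, all words of length at least two can be discarded. Rationally, the cobar letters can be discarded altogether. Define the subcomplex of *cocommutative chains*, with the ordinary boundary, by
$$C(K)^\natural=\{c\in C(K):\Delta c=\Delta^{\rm op}c\}.$$

**Theorem C.** *Let K be a quasi-category and n ≥ 0. If (n+2)! is invertible in R, there is a natural isomorphism*
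$$HC_n\big(C(LK)/R[K_0]\big)\cong H_{n+1}\big(C(K)^\natural\big),$$
*where K₀ is included as the constant loops. In particular, let X be path connected and let C(X,b) be the normalized singular chains with all vertices at b. Then*
$$H_n^{S^1}(LX,\{b\};\mathbb Q)\cong H_{n+1}\big(C(X,b;\mathbb Q)^\natural\big)\qquad(n\ge0).$$

**Theorem D.** *For every X and R there is a natural morphism of mixed complexes 𝒥: Hoch(C\*(X)) → C\*(LX), from the normalized Hochschild complex of the cochain algebra, with*
$$\mathcal J(a_0)=\mathrm{ev}^*a_0,\qquad \mathcal J(a_0[a_1])(x)=\sum_{0\le i\le j\le n}\pm\, a_0(x[i,j])\,a_1(x[j,i+n+1]),$$
*and 𝒥 = 0 on all longer words. It is a quasi-isomorphism if R is a field and X is simply connected with homology of finite type over R.*

The direction of Φ is forced. If R is not a ℚ-algebra, then already for X = S¹ there is no quasi-isomorphism of mixed complexes 𝓗(Sing X) → C(LX), natural or not (§7).

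For spaces, the existence of an isomorphism on homology in Theorem A is the result of [RT], and in Theorem D it is Jones's theorem. To my knowledge, the direct strict maps and Theorems B and C are new. The proofs use neither Goodwillie's theorem nor the main theorem of [RT].

**Sources of ideas.** For the nerve of a monoid, Φ and Theorem C reduce to versions of Quillen's description of the Hochschild and cyclic complexes inside the bar construction [Q]. The resolution in §4.3 is the Joyal–Tierney passage to Segal spaces [JT]. The product in §5.1 is a nonassociative Frobenius structure of Lowen–Mertens [LM, Proposition 3.6]. Deducing cofreeness from such a product follows Loday–Ronco [LR].

## 2. The two mixed complexes

### 2.1. The coHochschild complex

For a simplex c, let c[i,j] be its face on the vertices i, i+1, …, j. We compose morphisms from left to right.

The cobar dg category A = A(K) has objects K₀. Each m-simplex c with m ≥ 1 gives a generator {c}: c(0) → c(m) of degree m−1. A degenerate edge is set equal to the identity, and a degenerate simplex of higher dimension to zero. The differential is
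$$D\{c\}=\sum_{0<k<m}(-1)^k\big(\{c[0,k]\}\{c[k,m]\}-\{d_kc\}\big).\tag{1}$$
This respects the relations, so it is also valid for degenerate c. As a graded category, A is free on the nondegenerate simplices of positive dimension.

The module 𝓗(K) is the direct sum of ⨁ₓ A(x,x) and a module of symbols δa·b. These symbols are bilinear in a ∈ A(x,y) and b ∈ A(y,x), have degree |a|+|b|+1, and satisfy
$$\delta(aa')\cdot b=\delta a\cdot a'b+(-1)^{|a|(|a'|+|b|)}\,\delta a'\cdot ba.\tag{2}$$
In particular δ1·b = 0. With [a,b] the graded commutator, the operators are
$$\begin{aligned}da&=Da,& d(\delta a\cdot b)&=-\delta(Da)\cdot b-(-1)^{|a|}\delta a\cdot Db-[a,b],\\ Pa&=\delta a\cdot1,& P(\delta a\cdot b)&=0.\end{aligned}\tag{3}$$

Write xw for w ∈ A(x,x), and write cw for δ{c}·w when dim c ≥ 1. The closed necklaces c₀{c₁|…|cₚ} of nondegenerate simplices, with dim cᵢ ≥ 1 for i ≥ 1, form a basis. For m = dim c ≥ 1, equations (1)–(3) give
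$$\begin{aligned}d(cw)={}&\sum_{0<k<m}(-1)^k(d_kc)w+(-1)^mc\,Dw-\sum_{0\le k<m}(-1)^kc[0,k]\{c[k,m]\}w\\&+\sum_{0<k\le m}(-1)^{(k-1)(m-k+|w|)}c[k,m]\,w\{c[0,k]\}.\end{aligned}\tag{4}$$
This is the mixed complex of [RT, §§3.5, 5.3] with its signs written out. The rule for degenerate edges accounts for the modified boundary and the curvature used there.

The *weight* of a basis element is Σ dim cᵢ. Its degree is its weight minus its length. The spans F_N of elements of weight at most N form a natural filtration by mixed subcomplexes.

Let d₁ be the weight-preserving part of d. It raises length by one, and no other part of d raises length. It is obtained from (1) and (4) by dropping the terms involving dₖc and treating degenerate edges as zero. Hence (gr 𝓗, d₁, P) depends only on the graded coalgebra C(K).

### 2.2. The cyclic nerve

For N ≥ 1, let E_N be the simplicial set of integer sequences i₀ ≤ … ≤ iₖ with iₖ − i₀ ≤ N. Let Λ_N be its quotient by translation by N. Put
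$$(LK)_n=\operatorname{Hom}(\Lambda_{n+1},K).$$
A monotone map α: [m] → [n] acts through its periodic extension i + q(m+1) ↦ α(i) + q(n+1). Thus the face dₖ deletes the vertices congruent to k. We write x[i,j] for the image under x of (i,i+1,…,j).

For y: Λ_N → K, let τy be y precomposed with translation by 1. Let sy: Λ_{N+1} → K be y precomposed with the periodic map that fixes 0,…,N and sends N+1 to N. With n = N−1, Connes' operator on C(LK) is
$$By=\sum_{j=0}^n(-1)^{n(j+1)}s\tau^jy.\tag{5}$$

The labelling in §1 identifies |E_{n+1}| with the staircase triangulation of Δⁿ × ℝ. Under this identification α acts by α × id. Hence L Sing X = Sing LX. The resulting cyclic structure is the usual one, and (5) is the rotation operator of [RT, §5.2]. Its cyclic homology is the S¹-equivariant homology of LX [G, J].

### 2.3. Invariance

Let Gᵐ be the nerve of the groupoid with objects 0,…,m and exactly one morphism between any two objects. An equivalence of quasi-categories is the same as a homotopy equivalence with respect to the interval G¹. Homotopy equivalences of Kan complexes are examples.

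**Lemma 1.** *Both C(L−) and 𝓗 send equivalences of quasi-categories to quasi-isomorphisms.*

*Proof.* The functor L preserves products, and LG¹ = G¹. So L preserves G¹-homotopies, which proves the first assertion.

For the second we use three published facts.

* The functor A is left adjoint to the dg nerve [RZ, §6], and this is a Quillen adjunction for the Joyal model structure [Lu, Proposition 1.3.1.20]. So A sends equivalences to quasi-equivalences.
* There is a natural quasi-isomorphism Hoch(A(K)) → 𝓗(K), obtained by comparing two bimodule resolutions of A(K) [Ri; RT, §3.6].
* Hochschild homology is invariant under quasi-equivalences of dg categories whose morphism complexes are nonnegatively graded and R-free.

Together these give the claim. ∎

## 3. Φ is a morphism of mixed complexes

Naturality is clear from the formula. Fix x ∈ (LK)ₙ. Put N = n+1 and σᵢ = (−1)^{n(i+1)}, and abbreviate {x[i,j]} to {i,j}. Then
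$$\Phi(x)=\sum_{i=0}^n\sigma_i\{i,i+N\}+\sum_{0\le i<j\le n}\sigma_i(-1)^{j-i}\,\delta\{i,j\}\cdot\{j,i+N\}.\tag{6}$$
We will use the congruence np ≡ p(N−p) mod 2.

**Degenerate simplices.** Suppose x = sₗy with 0 ≤ l < n. Each x[i,i+N] is degenerate of dimension at least two, so the first sum vanishes.

Consider a term of the second sum. If the edge (l,l+1) lies in [i,j], then δ{i,j} = 0. Otherwise [j,i+N] contains a translate of this edge and also the different edge (n,n+1), so {j,i+N} = 0. Thus Φ is defined on normalized chains.

**The identity dΦ = Φ∂.** The terms of dΦ(x) are of three kinds.

*Deleted vertices.* In the term indexed by i ≤ j, delete the vertex congruent to k, where 0 ≤ k ≤ n and k ≠ i,j. The result is the term (i′,j′) of Φ(dₖx), as follows.

| position of k | sign contributed by d | (i′,j′) |
|---|---|---|
| i < k < j | (−1)^{k−i} | (i, j−1) |
| k > j | (−1)^{k−i+1} | (i, j) |
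| k < i | (−1)^{k−i+n} | (i−1, j−1) |

In each row, the listed sign times (−1)^{n(i+1)+j−i} equals (−1)^{k+(n−1)(i′+1)+j′−i′}. So these terms add up to Φ(∂x).

*Two pieces.* For 0 ≤ i < j ≤ n put a = {i,j}, b = {j,i+N}, p = j−i and q = N−p. Since σⱼ = σᵢ(−1)^{pq}, splitting the terms of the first sum in (6) contributes
$$\sigma_i(-1)^pab+\sigma_j(-1)^qba=\sigma_i(-1)^p[a,b].$$
This cancels the commutator produced by (3) from the term (i,j) of the second sum.

*Three pieces.* For 0 ≤ i < j < k ≤ n put a = {i,j}, b = {j,k} and c = {k,i+N}. Let p, q, r be the dimensions of these three simplices. The terms (i,k), (i,j) and (j,k) contribute, respectively,
$$-\sigma_i(-1)^q\,\delta(ab)\cdot c,\qquad \sigma_i(-1)^q\,\delta a\cdot bc,\qquad \sigma_j(-1)^r\,\delta b\cdot ca.$$
We have σⱼ(−1)ʳ = σᵢ(−1)^{q+(p−1)(q+r)}, so the sum is zero by (2).

**The identity ΦB = PΦ.** Let y: Λ_N → K. In each term of Φ(sy), the simplex in braces contains the collapsed edge (N,N+1). The term vanishes unless this simplex is exactly that edge. Therefore
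$$\Phi(sy)=\delta\{y[0,N]\}\cdot1.\tag{7}$$
By (5) and (6), ΦBy = Σⱼ σⱼ δ{y[j,j+N]}·1 = PΦy.

**Reversal.** Let K = Sing X, and let c̄ be c with its vertices in the opposite order. On C(LX), reversal is ρx = (−1)^{n(n+1)/2} x̄, where x̄(u₀,…,uₙ,t) = x(uₙ,…,u₀,−t). On 𝓗 it is defined by
$$\rho\{c\}=(-1)^{\binom{\dim c-1}{2}}\{\bar c\},\qquad \rho(ab)=(-1)^{|a||b|}\rho b\,\rho a,\qquad \rho(\delta a\cdot b)=-\delta(\rho a)\cdot\rho b.$$
Substitution in (1)–(3) shows that ρ is well defined, commutes with d, and anticommutes with P.

Reversal matches the term (i,j) of Φ(x) with the term (n−j,n−i) of Φ(ρx). With p = j−i and q = N−p, the ratio of their coefficients is (−1) to the power $\binom n2+pq$. For p = 0 this is the sign by which ρ acts. For p > 0 the same holds because
$$1+\tbinom{p-1}2+\tbinom{q-1}2\equiv\tbinom n2+pq\pmod 2.$$
Hence Φρ = ρΦ.

## 4. Φ is a quasi-isomorphism

We filter both complexes by weight. We then replace sets of necklaces by spaces of necklaces. This does not change the homology of either complex, and it reduces the comparison of the graded pieces to a finite calculation.

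### 4.1. Necklaces and degeneracies

Fix N ≥ 1 and let Γ = ℤ/N, acting on Λ_N by rotation. For nonempty J ⊂ Γ, let T_J ⊂ Λ_N be the union of the simplices [j,j′] between cyclically consecutive elements of J. We call these simplices *beads* and the elements of J *joints*. Put T_∅ = Λ_N. Each T_J contains the polygon T_Γ.

**Lemma 2.** *The inclusions d₀Δᵐ ∪ dₘΔᵐ ⊂ Δᵐ, for m ≥ 2, and T_Γ ⊂ T_J are inner anodyne.*

*Proof.* For the first inclusion, attach the simplices {0,1,m} ∪ I, for I ⊂ {2,…,m−1}, in order of increasing |I|. Each is attached along its inner horn at the vertex 1.

For the second, attach the intervals [i,i+m] lying in T_J, with i taken modulo N, in order of increasing m ≥ 2. Each is attached along the union of its two outer faces. ∎

Index the edge (e,e+1) by e ∈ Γ. For S ⊊ Γ, the periodic monotone surjection ℤ → ℤ collapsing the edges in S maps T_J onto a simplicial set T_J/S. This is again of the form T_{J′} ⊂ Λ_{N−|S|}, and its polygon is T_Γ/S. Let T_J/Γ be a point. Call a map T_J → K *S-degenerate* if it factors through T_J/S.

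**Lemma 3.** *A map is S-degenerate if and only if it is {e}-degenerate for every e ∈ S.*

*Proof.* One direction is clear. For the other, recall a consequence of the Eilenberg–Zilber lemma: a simplex lying in the images of several degeneracy operators is pulled back along the surjection collapsing all the corresponding edges.

For J ≠ ∅, apply this to each bead. For J = ∅ and S ≠ Γ, rotate so that N−1 ∉ S and apply it in LK. For J = ∅ and S = Γ, first collapse all edges but one. The resulting map Λ₁ → K is given by the remaining edge, which is degenerate. ∎

Let V_J(K) be the free module on Hom(T_J,K), modulo the maps that are {e}-degenerate for some e. Put V = V_Γ. It is a right R[Γ]-module, and restriction gives maps V_J → V.

Filter C(LK) as follows. Let F₀ be the span of the constant loops. For N ≥ 1, let F_N consist of all chains of degree less than N together with the span of the N-simplices sy. By Lemma 3, gr_N C(LK) consists of two copies of V_∅(K): the classes y in degree N−1 and the classes sy in degree N. The inner faces of sy lie in F_{N−1}, so in gr_N we have
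$$\partial(sy)=\tau y+(-1)^Ny.\tag{8}$$
By (6) and (7), Φ preserves the filtrations. On F₀ = R[K₀] it is the identity.

### 4.2. The universal calculation

Let ι be the identity of Λ_N. Let M_N ⊂ gr_N C(LΛ_N) be spanned by the τʲι and sτʲι, for j ∈ Γ.

For J ≠ ∅, let Q(J) ⊂ gr_N 𝓗(Λ_N) be spanned by the 2|J| basis elements that go once around T_J. In these elements c₀ is a joint or a bead, which we call *marked*. Put Q_N = ⨁_{J≠∅} Q(J).

Both M_N and Q_N are bounded mixed complexes of free R[Γ]-modules, and Φ restricts to an equivariant map between them.

**Lemma 4.** *The map Φ: M_N → Q_N is a chain homotopy equivalence over R[Γ]. The homology of both complexes is R in degrees N−1 and N and is zero otherwise. The operators B and P map the lower group isomorphically onto the upper one.*

*Proof.* By (8), M_N is a shift of the cellular complex of an N-gon with vertices (−1)^{(N−1)j}τʲι. By (5), Bι is a cycle in which each edge has coefficient ±1, so it is a fundamental cycle. This proves the assertions about M_N.

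The differential of Q_N either preserves J or adds one joint. The part preserving J sends a marked bead to a signed sum of its two marked endpoints. We claim that the subcomplex Q′ = ⨁_{J≠{0}} Q(J) is acyclic.

Filter Q′ by |J∖{0}|. Up to shifts and signs, the graded pieces are the cones of the maps
$$Q(J)\to Q(J\cup\{0\}),\qquad J\ne\emptyset,\quad 0\notin J,$$
which cut at 0. Such a map sends the marked bead containing 0 to a signed sum of its two halves. It preserves every other marking up to sign. So it is injective, and its cokernel has as a basis one half-bead and the joint 0. The differential sends the first to ± the second. This proves the claim.

The quotient Q_N/Q′ has one marked joint, one marked bead, and zero differential. By (6), each vertex of M_N maps to ± the joint. By (7), exactly one edge of M_N maps to the bead and the others map to zero. So M_N → Q_N/Q′ is a quasi-isomorphism, and hence so is M_N → Q_N. A quasi-isomorphism between bounded complexes of free R[Γ]-modules is a chain homotopy equivalence. ∎

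Every basis element of gr_N 𝓗(K) has the form f_\*q, where q is a basis element of some Q(J) and f: T_J → K. The pair (f,q) is unique up to rotation. The same holds for gr_N C(LK), with q ∈ M_N and J = ∅. Put r(f_\*q) = (f|T_Γ) ⊗ q. The differentials and Φ are given by natural formulas, so we obtain a commutative square of chain complexes, natural in K:
$$\begin{array}{ccc}\operatorname{gr}_NC(LK)&\xrightarrow{\ \operatorname{gr}_N\Phi\ }&\operatorname{gr}_N\mathcal H(K)\\ \downarrow r&&\downarrow r\\ V(K)\otimes_\Gamma M_N&\xrightarrow{\ 1\otimes\Phi\ }&V(K)\otimes_\Gamma Q_N.\end{array}\tag{9}$$
The bottom map is a quasi-isomorphism by Lemma 4. In each degree, each vertical map is a finite direct sum of restriction maps V_J(K) → V(K).

### 4.3. Passing to spaces of necklaces

For a functor F from simplicial sets to nonnegatively graded complexes, put
$$\widehat F(K)=\operatorname{Tot}\big([m]\mapsto F(K^{G^m})\big).$$
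This construction is exact in F. It preserves objectwise quasi-isomorphisms and directed unions.

**Lemma 5.** *If K is a quasi-category, then* $\widehat V_J(K)\to\widehat V(K)$ *is a quasi-isomorphism for every J ⊂ Γ.*

*Proof.* Let Map(T) be the simplicial set [m] ↦ Hom(Gᵐ, K^T). If T ⊂ T′ is inner anodyne, then K^{T′} → K^T is a trivial fibration, and hence a G¹-homotopy equivalence. The functor Hom(G^•,−) preserves products and sends G¹ to G¹. So Map(T′) → Map(T) is a homotopy equivalence.

By definition, $\widehat V_J(K)$ is the unnormalized chain complex of the pair
$$\Big(\operatorname{Map}(T_J),\ \bigcup_{e\in\Gamma}\operatorname{Map}(T_J/\{e\})\Big).$$
By Lemma 3, the members of this union indexed by e ∈ S intersect in Map(T_J/S). By Lemma 2, Map(T_J/S) → Map(T_Γ/S) is a homotopy equivalence for every S ⊂ Γ. Mayer–Vietoris induction shows that the map of unions is a homology isomorphism. Hence so is the map of pairs. ∎

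*Proof of Theorem A.* Let K be a quasi-category, and apply the hat construction to (9). The bottom map remains a quasi-isomorphism. The vertical maps become quasi-isomorphisms by Lemma 5 and the finite filtration by the degree in (9). Therefore so does the top map. Induction on N and passage to the union show that $\widehat\Phi$ is a quasi-isomorphism.

Each constant map K → K^{Gᵐ} is an equivalence, since Gᵐ is G¹-contractible. By Lemma 1, $F(K)\to\widehat F(K)$ is therefore a quasi-isomorphism for F = C(L−) and for F = 𝓗. So Φ is a quasi-isomorphism. The remaining assertions were proved in §3. ∎

It follows that Φ induces isomorphisms on cyclic, negative cyclic and periodic homology. For spaces it also induces an isomorphism on dihedral homology, which is invariant under quasi-isomorphisms commuting with rotation and reversal [U2, §4].

## 5. Cofreeness and cocommutative chains

In this section K is a quasi-category.

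### 5.1. Cofreeness

**Lemma 6.** *For a ∈ K_p and b ∈ K_q with a(p) = b(0), one can choose simplices μ(a,b) ∈ K_{p+q} such that:*

1. *μ(a,b) = a if q = 0, and μ(a,b) = b if p = 0;*
2. *μ(a,b)[i,p+j] = μ(a[i,p], b[0,j]) for 0 ≤ i ≤ p and 0 ≤ j ≤ q;*
3. *μ(α\*a, β\*b) = (α∨β)\*μ(a,b) for monotone surjections α and β, where α∨β is their concatenation.*

*Proof.* Induct on p+q. If p or q is zero, use (1).

If a or b is degenerate, write a = α\*a₀ and b = β\*b₀ with a₀ and b₀ nondegenerate, and define μ(a,b) by (3). These expressions are unique, so (3) holds in general. A monotone surjection maps initial and final intervals onto initial and final intervals. Hence (2) for (a,b) follows from (2) for (a₀,b₀) and from (3).

In the remaining case, μ(d₀a,b) and μ(a,d_q b) agree on their common face by induction. Lemma 2 provides a simplex having them as its two outer faces, and we take it as μ(a,b). Property (2) holds because every proper interval lies in an outer face. ∎

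Work first over ℤ. Let C̄ be the positive-dimensional part of C = C(K), and let Δ̄ be the reduced coproduct on it. The symbol □ denotes the span of the tensors with matching endpoints. By (3), μ descends to normalized chains. By (1) and (2), for a,b ∈ C̄,
$$\bar\Delta\mu(a,b)=a\otimes b+\sum a'\otimes\mu(a'',b)+\sum\mu(a,b')\otimes b'',\tag{10}$$
where the sums are reduced coproducts.

Let W = ker Δ̄ be the module of primitives. It is graded by dimension and by endpoints. It is a free direct summand of C̄, because C̄/W embeds in a free abelian group. Define
$$g:C_0\oplus\bigoplus_{k\ge1}W^{\square k}\to C,\qquad g(w_1\cdots w_k)=\mu\big(w_1,g(w_2\cdots w_k)\big),$$
with g the inclusion on C₀ and on W. By (10) and induction, g carries deconcatenation to Δ.

Let Δ̄⁽ᵏ⁾ be the iterated reduced coproduct with k outputs. Then Δ̄⁽ᵏ⁾g is the inclusion on W^{□k} and is zero on shorter words. Looking at the longest words in an element shows that g is injective.

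For surjectivity, let c ∈ C̄ and choose k with Δ̄⁽ᵏ⁺¹⁾c = 0. Then Δ̄⁽ᵏ⁾c is killed by Δ̄ in each factor, so it lies in W^{□k}. The element c − g(Δ̄⁽ᵏ⁾c) is killed by Δ̄⁽ᵏ⁾, and induction on k puts c in the image of g.

So g is an isomorphism. Tensoring with R proves the first assertion of Theorem B.

### 5.2. Truncation

Choose a basis of W that is homogeneous in dimension and endpoints, and call its elements *letters*. Through g, a basis element of gr 𝓗(K) of positive weight is a closed word of k ≥ 1 letters, together with a nonempty set of cuts and a marked cut or segment. The operators d₁ and P act on the cuts and the marking exactly as in Q_k, whose letters are the k edges of the polygon. All signs are Koszul signs.

Write each letter as its desuspension tensored with a symbol of degree one, and move the desuspended letters to the front. This gives an isomorphism of mixed complexes
$$\operatorname{gr}\mathcal H(K)\cong R[K_0]\oplus\bigoplus_{k\ge1}U_k\otimes_{\mathbb Z/k}Q_k.\tag{11}$$
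Here U_k is the free R-module on the cyclically composable sequences of k desuspended letters. The group ℤ/k acts on it by cyclic permutation with Koszul signs. Length p corresponds to degree k−p in Q_k. This decomposition is dual to the usual one for the Hochschild complex of a tensor algebra [Lo, §3.1].

Lemma 4 now has two consequences.

**(a)** *The homology of d₁ vanishes in lengths at least two.* Indeed, U_k ⊗_{ℤ/k} Q_k is homotopy equivalent to U_k ⊗_{ℤ/k} M_k, and M_k lies in degrees k and k−1.

**(b)** *If N ≥ 1 and N! is invertible in R, then in weight N the operator P maps the length-one homology of d₁ isomorphically onto the length-zero homology.* Indeed, only k ≤ N occurs in weight N. For these k the module U_k is projective over R[ℤ/k], so tensoring with it commutes with homology.

Write 𝓗ᵖ for the part of length p. Then 𝒵(K) = 𝓗⁰ ⊕ ker(d₁|𝓗¹). The weight filtration of 𝓗/𝒵 has associated graded complex
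$$\mathcal H^1/\ker d_1\to\mathcal H^2\to\mathcal H^3\to\cdots,$$
which is exact by (a). The filtration is exhaustive and bounded below, so 𝓗/𝒵 is acyclic. This completes the proof of Theorem B. ∎

### 5.3. Proof of Theorem C

Identify 𝓗⁰ with the span in C of the simplices whose first and last vertices agree. We first show that
$$C^\natural=\ker(d_1|\mathcal H^0),\qquad\text{and } d=\partial\text{ on this module.}\tag{12}$$
This is clear in degree zero, so consider chains of degree m ≥ 1.

The C₀ ⊗ Cₘ component of the equation Δz = Δᵒᵖz forces z ∈ 𝓗⁰. For z ∈ 𝓗⁰, formula (4) shows that the Cₗ ⊗ C_{m−l} component of d₁z is −(−1)ˡ times the same component of (Δ−Δᵒᵖ)z, for each l < m. The remaining component of (Δ−Δᵒᵖ)z, with l = m, vanishes because z ∈ 𝓗⁰. This proves the first part of (12).

Next, send every edge in braces to 1 and every higher generator in braces to 0. By (4), this is a chain map 𝓗 → (C,∂), and it is the inclusion on 𝓗⁰. If d₁z = 0, then dz ∈ 𝓗⁰, so dz = ∂z. This proves (12).

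If z ∈ 𝒵, then Pz and dPz = −Pdz both have length zero. So Pz ∈ C^♮. We obtain a map of degree one,
$$\kappa:(\mathcal Z/C_0)[u]\to C^\natural/C_0,\qquad \sum z_iu^i\mapsto Pz_0,$$
which anticommutes with the differentials and preserves the weight filtration.

Let 𝒵ᵖ_N be the part of 𝒵 of length p and weight N ≥ 1. The weight-N graded piece of the source of κ is
$$\mathcal Z^1_N\xleftarrow{\,d_1\,}\mathcal Z^0_N\xleftarrow{\,P\,}\mathcal Z^1_Nu\xleftarrow{\,d_1\,}\mathcal Z^0_Nu\xleftarrow{\,P\,}\cdots,$$
starting in degree N−1. If N! is invertible, (b) says that P: coker d₁ → ker d₁ = C^♮_N is an isomorphism. The displayed complex then has homology only in degree N−1, and κ maps that homology isomorphically onto C^♮_N.

So κ is a quasi-isomorphism on F_{n+2}. Elements of higher weight have degree at least n+2 in the source and at least n+3 in the target. They therefore affect neither Hₙ of the source nor H_{n+1} of the target. Since ∂C^♮₁ = 0, we conclude that
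$$HC_n(\mathcal Z/C_0)\cong H_{n+1}(C^\natural/C_0)=H_{n+1}(C^\natural).$$
By Theorems A and B, Φ: C(LK)/C₀ → 𝒵/C₀ is a quasi-isomorphism of mixed complexes. This gives the first assertion.

For the second, let K ⊂ Sing X consist of the simplices with all vertices at b. The inclusion is a homotopy equivalence of Kan complexes, so Lemma 1 applies. ∎

The isomorphism is explicit. A cyclic cycle Σ xᵢuⁱ of degree n maps to the cocommutative cycle
$$P\Phi(x_0)=\sum_{i=0}^n(-1)^{n(i+1)}x_0[i,i+n+1].$$
This is the chain in X swept out by the family of loops x₀.

## 6. Proof of Theorem D

We first compare 𝓗(K) with the classical coHochschild complex of the dg coalgebra C = C(K). Let ε be the counit. Give the tensor algebra T(s⁻¹C), with generators ⟨c⟩, the differential
$$d\langle c\rangle=-\langle\partial c\rangle+\sum_{k=0}^m(-1)^k\langle c[0,k]\rangle\langle c[k,m]\rangle,\qquad m=\dim c.$$
The classical normalized complex is 𝓗^cl = C ⊗ T(s⁻¹ ker ε). Its differential is obtained from (4) by using all of ∂c in the first term, replacing D by d, and letting the last two sums run over 0 ≤ k ≤ m. Its operator P sends cw to ε(c) times the signed sum of the rotations of w, with the first letter moved into the factor C.

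These operators are the transposes of the Hochschild and Connes operators. Evaluation, with Koszul signs, is therefore a natural morphism of mixed complexes
$$\operatorname{Hoch}(C^*(K))\to\operatorname{Hom}_R(\mathcal H^{\rm cl}(K),R).\tag{13}$$

Define θ multiplicatively on A by θ{c} = 1 + ⟨c⟩ for edges and θ{c} = ⟨c⟩ for higher simplices. This respects the relations for degenerate simplices. For w ∈ A(y,x) we have
$$d\theta(w)=\theta(Dw)+\langle y\rangle\theta(w)-(-1)^{|w|}\theta(w)\langle x\rangle.\tag{14}$$
On generators this follows from (1), with the summands 1 supplying the two outer faces. The identity is preserved by products, because the two middle terms cancel.

Put θ(cw) = cθ(w). In dθ(cw), the last two terms of (14) cancel the two terms k = m and k = 0 that were added to (4). The outer faces of c are again supplied by the summands 1. So θ: 𝓗 → 𝓗^cl is a chain map. It commutes with P, because both operators move one letter at a time out of the word, and a summand 1 contains no letter.

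Define 𝒥 to be (13) followed by the transpose of θΦ. It is a natural morphism of mixed complexes. The image of θΦ has length at most one. Its length-zero part comes only from (i,j) = (0,n) and equals x[0,n] = ev_\*x. This gives the stated formulas.

Now let R be a field and let X be simply connected of finite type. Let K ⊂ Sing X consist of the simplices whose 1-skeleton maps to the base point. The inclusion is a homotopy equivalence of Kan complexes. It induces a quasi-isomorphism on the target of 𝒥 by Lemma 1, and on the source by the filtration by word length. So it suffices to treat K.

For this K the map θ is an isomorphism, and Φ is a quasi-isomorphism by Theorem A. The length filtrations on the two sides of (13) are finite in each degree. On their graded pieces, (13) is a quasi-isomorphism by the Künneth theorem and the finite type hypothesis. Hence 𝒥 is a quasi-isomorphism. ∎

## 7. Sharpness

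**Proposition 7.** *Suppose some integer k ≥ 2 is not invertible in R. Then no morphism of mixed complexes Ψ: 𝓗(Sing S¹) → C(LS¹) induces an isomorphism on H₀.*

*Proof.* Since H₀ commutes with change of coefficients, we may replace R by the nonzero ring R/k. Let c be a loop of degree one at b. Put z₀ = b{ } and z₁ = b{c|…|c}, with k copies of c. These are homologous to the images under Φ of loops of degrees 0 and k. By Theorem A their classes are linearly independent.

We have Pz₀ = 0 and Pz₁ = k·c{c|…|c} = 0. So BΨz₀ = BΨz₁ = 0.

In degree zero, Bγ = sγ. Thus B sends distinct nonconstant loops to distinct nondegenerate 1-simplices. It follows that Ψz₀ and Ψz₁ are combinations of constant loops. Their classes lie in a free module of rank one, so they are linearly dependent. ∎

Two examples show that the other hypotheses cannot simply be omitted.

* **The quasi-category hypothesis in Theorem A.** For K = Δ¹/∂Δ¹, the simplicial set LK has only two vertices, whereas H₀𝓗(K) = R[t].
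* **The invertibility hypothesis in Theorem C.** Let K be the nerve of ℤ/2 and let R = ℤ. The generator of C₂ has reduced coproduct g ⊗ g, whose opposite is −g ⊗ g. So H₂(C^♮) = 0. On the other hand, HC₁(C(LK)/ℤ) = Ω¹_{ℤ[ℤ/2]}/dℤ[ℤ/2] = ℤ/2.
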